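\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proofclaim}{\noindent{\it Proof of claim. }}{\strut\hfill$\lozenge$\vspace{2ex}}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\bid}{\overleftrightarrow}
\newcommand{\ind}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{On the minimum number of arcs in dicritical oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
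A digraph is $k$-dicritical if it is minimal among the digraphs whose vertices cannot be partitioned into $k-1$ acyclic sets. Let $d_k(n)$ and $o_k(n)$ be the least number of arcs of a $k$-dicritical digraph and of a $k$-dicritical oriented graph of order $n$. Kostochka and Stiebitz conjectured that, for each $k\geq 3$, $o_k(n)$ exceeds $d_k(n)$ by a constant factor when $n$ is large. This was known for $k=3$, and for $k=4$ through the bound $o_4(n)\geq(\frac{10}{3}+\frac1{51})n-1$ of Havet, Picasarri-Arrieta and Rambaud.

We prove that $o_4(n)\geq\frac72n$, and more generally that $o_k(n)\geq\frac76(k-1)n$ for all $k\geq3$. This settles the conjecture for every $k$. We also prove that $o_k(n)\geq(2-o(1))kn$ as $k\to\infty$, where the constant $2$ is best possible. For this we show that oriented graphs of maximum degree $\Delta$ have dichromatic number $o(\Delta)$.
\end{abstract}

\section{Introduction}

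A graph is {\bf $k$-critical} if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colourable. The least density of such graphs is given by the following theorem.

\begin{theorem}[Kostochka and Yancey~\cite{KY}]\label{thm:KY}
For $k\geq4$, a $k$-critical graph of order $n$ has at least $\frac12(k-\frac2{k-1})n-\frac{k(k-3)}{2(k-1)}$ edges, and equality is attained for infinitely many $n$.
\end{theorem}

The extremal graphs contain large cliques. Kostochka and Stiebitz~\cite{KS00} showed that forbidding triangles asymptotically doubles the bound: a triangle-free $k$-critical graph has at least $(1-o(1))kn$ edges as $k\to\infty$.

\medskip

Our digraphs have no loops and no parallel arcs. A digraph $D$ has $n(D)$ vertices and $m(D)$ arcs. A {\bf $k$-dicolouring} of $D$ is a map $V(D)\to[k]$ with no monochromatic directed cycle, and the {\bf dichromatic number} $\dic(D)$ is the least $k$ for which one exists. We call $D$ {\bf $k$-dicritical} if $\dic(D)=k$ and all its proper subdigraphs are $(k-1)$-dicolourable. A {\bf digon} $[u,v]$ consists of the two arcs $uv$ and $vu$, and an {\bf oriented graph} is a digraph without digons. Replacing the edges of a graph $G$ by digons gives the {\bf bidirected graph} $\bid G$.

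Let $d_k(n)$ (respectively $o_k(n)$) be the least number of arcs of a $k$-dicritical digraph (respectively oriented graph) of order $n$, or $+\infty$ if there is none. If $G$ is $k$-critical, then $\bid G$ is $k$-dicritical. For $k\geq 4$ there are $k$-critical graphs of every order $n\geq k+2$, and a Haj\'os join with $K_k$ adds $k-1$ vertices and $\binom k2-1$ edges. Moreover $d_3(n)\leq 2n+1$ for large $n$ (see~\cite{ABHR}). Hence, for $k\geq3$ and $n$ large,
\begin{equation}\label{eq:dk}
d_k(n)\leq\Bigl(k-\frac2{k-1}\Bigr)n+O_k(1).
\end{equation}
Forbidding digons is expected to have an effect similar to that of forbidding triangles in graphs.

\begin{conjecture}[Kostochka and Stiebitz~\cite{KS20}]\label{conj:KS}
For each $k\geq3$ there exists $\alpha_k>0$ such that $o_k(n)>(1+\alpha_k)d_k(n)$ for all large $n$.
\end{conjecture}

Aboulker, Bellitto, Havet and Rambaud~\cite{ABHR} settled the case $k=3$ by showing that $o_3(n)\geq\frac{7n+2}3$. They also proved that $o_k(n)<(2k-3)n$ for $k\geq 3$ and $n$ large. Havet, Picasarri-Arrieta and Rambaud~\cite{HPR} settled the case $k=4$ with the bound $o_4(n)\geq(\frac{10}3+\frac1{51})n-1$. For $k\geq5$, the best lower bound we know of is $(k-\frac12-\frac1{k-1})n-O(k)$, due to Aboulker and Vermande~\cite{AV}, which does not exceed the right-hand side of~\eqref{eq:dk}.

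Our first result improves the main theorem of~\cite{HPR}.

\begin{theorem}\label{thm:four}
Every $4$-dicritical oriented graph $\vec G$ satisfies $m(\vec G)\geq\frac72\,n(\vec G)$.
\end{theorem}

The bounds $\frac73$ and $\frac72$ both amount to $\frac76$ per colour, and they can be combined.

\begin{theorem}\label{thm:all}
For all $k\geq3$, every $k$-dicritical oriented graph $\vec G$ satisfies
\[m(\vec G)\geq\frac76(k-1)\,n(\vec G).\]
\end{theorem}

The inequality $k-\frac2{k-1}\leq\frac98(k-1)$ is equivalent to $(k-5)^2\geq0$. So Theorem~\ref{thm:all} and~\eqref{eq:dk} give $o_k(n)\geq\frac{28}{27}d_k(n)-O_k(1)$. This proves the conjecture with a constant independent of $k$, which is the form stated in~\cite{ABHR}.

\begin{corollary}
Conjecture~\ref{conj:KS} holds for every $k\geq3$, with $\alpha_k=\frac1{28}$.
\end{corollary}

For large $k$ we obtain the directed analogue of the result of~\cite{KS00}.

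\begin{theorem}\label{thm:asym}
There is a constant $C$ such that, for all $k\geq3$, every $k$-dicritical oriented graph $\vec G$ satisfies
\[m(\vec G)\geq\left(2-C\Bigl(\frac{\log\log k}{\log k}\Bigr)^{1/4}\right)k\,n(\vec G).\]
\end{theorem}

Since $o_k(n)<(2k-3)n$ for large $n$, the constant $2$ is optimal. As $d_k(n)\geq(k-1)n$, the supremum of the valid constants $\alpha_k$ in Conjecture~\ref{conj:KS} tends to $1$ as $k\to\infty$.

\medskip

We prove Theorem~\ref{thm:four} by the potential method, following~\cite{KY,Postle,HPR}. The induction creates digons, so we need a statement about all digraphs. Let $\tau(D)$ be the least size of a set of vertices meeting every digon of $D$, and define the {\bf potential} of $D$ as
\[\rho(D)=7n(D)-2m(D)-\tau(D).\]
We have $\rho(\bid{K_4})=1$, and $\tau(D)=0$ when $D$ is oriented. Thus Theorem~\ref{thm:four} is a special case of the following.

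\begin{theorem}\label{thm:potential}
If $D$ is a $4$-dicritical digraph other than $\bid{K_4}$, then $\rho(D)\leq0$.
\end{theorem}

Equality holds for the bidirected Moser spindle. The proof departs from~\cite{HPR} in three ways. First, $\tau$ replaces a packing parameter, which leaves $\bid{K_4}$ as the only exception. Second, we compare the numbers of dicolourings of the digraphs $D-v$ to exclude directed cycles through vertices of small degree. Third, discharging is replaced by an expansion property of acyclic sets.

A graph of order $n\geq3$ on a surface of Euler characteristic $c$ has at most $3n-3c$ edges. So Theorem~\ref{thm:four} also improves the bound $\frac{17}6(1-3c)$ of~\cite{HPR} on the order of embedded dicritical oriented graphs.

\begin{corollary}
A $4$-dicritical oriented graph on a surface of Euler characteristic $c$ has at most $-6c$ vertices.
\end{corollary}

Theorem~\ref{thm:asym} rests on a result of independent interest. Erd\H os and Neumann-Lara (see~\cite{Erdos}) conjectured that oriented graphs of maximum degree $\Delta$ have dichromatic number $O(\Delta/\log\Delta)$. To our knowledge, the best bound so far was $\frac13\Delta+2$, by Kawarabayashi and Picasarri-Arrieta~\cite{KP}.

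\begin{theorem}\label{thm:degree}
Oriented graphs of maximum degree $\Delta$ have dichromatic number, and even list dichromatic number, $O\bigl(\Delta\sqrt{\log\log\Delta/\log\Delta}\bigr)$.
\end{theorem}

Section~\ref{sec:tools} contains the preliminary lemmas. Theorem~\ref{thm:potential} is proved in Section~\ref{sec:four}, Theorem~\ref{thm:all} in Section~\ref{sec:all}, and Theorems~\ref{thm:asym} and~\ref{thm:degree} in Section~\ref{sec:asym}. We do not determine the optimal constant for any fixed $k$. For $k=4$, Section~\ref{sec:upper} shows that it is at most $\frac{275}{63}\approx 4.365$.

\section{Dicritical digraphs and their properties}\label{sec:tools}

For $R\subseteq V(D)$, let $D\ind R$ be the subdigraph induced by $R$. We write $m(R)$, $\tau(R)$ and $\rho(R)$ for the parameters of $D\ind R$, and call $R$ {\bf acyclic} if $D\ind R$ is. The {\bf degree} of $v$ is $d(v)=d^+(v)+d^-(v)$. A neighbour of $v$ is {\bf simple} if it does not form a digon with $v$. We denote by $N^-(Y)$ the set of vertices with an out-neighbour in $Y$; it may meet $Y$. The set $N^+(Y)$ is defined dually.

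A dicolouring of $D-v$ extends to $v$ with any colour that is absent from its in-neighbours or absent from its out-neighbours. So all in- and out-degrees of a $k$-dicritical digraph are at least $k-1$. We use two evident properties of $\tau$ without further mention: $\tau(D-v)\geq\tau(D)-1$, and $\tau(D)\geq\tau(D_1)+\tau(D_2)$ for vertex-disjoint subdigraphs $D_1,D_2$ of $D$.

Let $\phi$ be a $q$-dicolouring of $D\ind R$. As in~\cite{HPR}, the {\bf $\phi$-identification} $D_\phi(R)$ is built from $D-R$ by adding a copy of $\bid{K_q}$ on $X=\{x_1,\dots,x_q\}$, together with the arc $vx_i$ (respectively $x_iv$) whenever $v\notin R$ has an out-neighbour (respectively in-neighbour) of colour $i$ in $R$.

\begin{lemma}\label{lem:ident}
If $\phi$ does not extend to a $q$-dicolouring of $D$, then $D_\phi(R)$ has a $(q+1)$-dicritical subdigraph $W$. With $j=|V(W)\cap X|$ and $T=V(W)\setminus X$, we have $T\neq\emptyset$ and
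\[m(R\cup T)-m(R)\geq m(W)-j(j-1).\]
\end{lemma}

\begin{proof}
Suppose that $D_\phi(R)$ has a $q$-dicolouring. We may assume that $x_i$ has colour $i$. Use this colouring on $D-R$ and $\phi$ on $R$. A monochromatic directed cycle of $D$ would not lie inside $R$, so it would yield one in $D_\phi(R)$. Thus $\phi$ extends, a contradiction. Hence $W$ exists, and $T\neq\emptyset$ since $n(W)>q$. Distinct arcs of $W$ meeting $T$ come from distinct arcs of $D\ind{R\cup T}$ meeting $T$, which gives the inequality.
\end{proof}

The next lemma is a directed counterpart of the kernel arguments of Kostochka and Yancey~\cite{KY} and of Kierstead and Rabern~\cite{KR}.

\begin{lemma}\label{lem:expansion}
Let $k\geq3$, let $D$ be a $k$-dicritical digraph, and let $Y$ be a non-empty acyclic set. Then
\[\sum_{x\in N^-(Y)}\bigl(d^+(x)-k+2\bigr)>(k-2)|Y|.\]
\end{lemma}

\begin{proof}
Suppose not. Set $g^\pm(v)=d^\pm(v)-k+2\geq1$. Consider the pairs $(X,Q)$, with $X\subseteq V(D)$ and $Q\subseteq Y$ not both empty, such that the number of arcs with tail in $X$ and head in $Q$ is at least
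\[\sum_{x\in X}g^+(x)+\sum_{y\in Q}g^-(y).\]
By assumption $(N^-(Y),Y)$ is such a pair. Choose one with $|X|+|Q|$ minimum, and note that $Q\neq\emptyset$. By minimality, for all $X'\subseteq X$ and $Q'\subseteq Q$, at least $\sum_{X'}g^++\sum_{Q'}g^-$ of these arcs have their tail in $X'$ or their head in $Q'$. By Hall's theorem, we can assign each arc from $X$ to $Q$ to its tail or to its head so that each $x\in X$ receives at least $g^+(x)$ leaving arcs and each $y\in Q$ receives at least $g^-(y)$ entering arcs.

Let $P=X\setminus Q$. A vertex $x\in P$ {\bf watches} an out-neighbour $t$ if $xt$ is not assigned to $x$. A vertex $y\in Q$ watches an in-neighbour $t$ if $ty$ is not assigned to $y$. Each vertex watches at most $k-2$ vertices, and:
\begin{enumerate}[label=(\alph*),nosep]
\item a vertex of $P$ watches all its out-neighbours outside $Q$;
\item a vertex of $Q$ watches all its in-neighbours outside $P\cup Q$;
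\item for each arc from $P$ to $Q$, one end watches the other.
\end{enumerate}

We show by induction that every $U\subseteq P\cup Q$ has an acyclic subset $K$, with no arc from $K\cap P$ to $K\cap Q$, such that each vertex of $U\setminus K$ watches a vertex of $K$. If each vertex of $U\cap P$ watches a vertex of $U\cap Q$, take $K=U\cap Q$. Otherwise some $x\in U\cap P$ watches no vertex of $U\cap Q$. Remove from $U$ the vertex $x$ and the vertices watching it, obtain $K'$ by induction, and let $K=K'\cup\{x\}$. By~(c), $x$ has no out-neighbour in $K'\cap Q$. By~(a), it has no in-neighbour in $K'\cap P$. So $K$ is as required.

Now take a $(k-1)$-dicolouring of $D-(P\cup Q)$, with classes $C_1,\dots,C_{k-1}$. For $i=1,\dots,k-1$ in turn, let $U$ be the set of uncoloured vertices that watch no vertex of $C_i$, and give colour $i$ to the corresponding set $K$. By (a), (b) and the choice of $K$, no arc goes backwards in the sequence of acyclic sets $K\cap Q$, $C_i$, $K\cap P$. So the class of colour $i$ remains acyclic. A vertex left uncoloured would watch vertices of all $k-1$ colours, which is impossible. Hence $D$ is $(k-1)$-dicolourable, a contradiction.
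\end{proof}

\section{Proof of Theorem~\ref{thm:potential}}\label{sec:four}

Let $D$ be a counterexample of minimum order $n$, and let $V=V(D)$. Then $\rho(D)\geq1$, $n\geq5$, and $D$ contains no $\bid{K_4}$. Every smaller $4$-dicritical digraph $H$ satisfies $\rho(H)\leq1$, with equality only if $H=\bid{K_4}$. Reversing all arcs gives another minimum counterexample, so the dual of each claim holds as well. Claims~\ref{cl:gap}, \ref{cl:triangle} and~\ref{cl:stars}, and the digraph $D_z$ in Claim~\ref{cl:count}, adapt reductions from~\cite{HPR}.

\begin{claim}\label{cl:gap}
If $R\subseteq V$ and $4\leq|R|<n$, then $\rho(R)\geq6$. If $\rho(R)=6$, then $D-R$ is a single vertex or a bidirected triangle, and its vertices have degree $6$ in $D$.
\end{claim}

\begin{proofclaim}
We use induction on $n-|R|$. Apply Lemma~\ref{lem:ident} to a $3$-dicolouring of $D\ind R$. Then $n(W)<n$, and $j\geq1$ because $D-R$ is $3$-dicolourable. Since $\tau(R\cup T)\geq\tau(R)+\tau(W)-j$, we get
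\begin{align*}
\rho(R\cup T)&\leq\rho(R)+7\bigl(n(W)-j\bigr)-2\bigl(m(W)-j(j-1)\bigr)-\bigl(\tau(W)-j\bigr)\\
&=\rho(R)+\rho(W)-2j(4-j).
\end{align*}
The left-hand side is at least $1$ if $R\cup T=V$, and at least $6$ otherwise. As $\rho(W)\leq1$ and $2j(4-j)\geq6$, we obtain $\rho(R)\geq6$. Equality forces $R\cup T=V$, $W=\bid{K_4}$, $j\in\{1,3\}$, and exactly $12-j(j-1)$ arcs of $D$ meeting $T$. All degrees are at least $6$, so the second statement follows.
\end{proofclaim}

\begin{claim}\label{cl:nine}
Any four vertices span at most $9$ arcs.
\end{claim}

\begin{proofclaim}
Call a pair of vertices {\bf loose} if it does not form a digon. Suppose that $|R|=4$ and $m(R)\geq10$. Then $R$ has at most two loose pairs, so $\tau(R)\geq2$ and $\rho(R)\leq6$. By Claim~\ref{cl:gap}, $m(R)=10$ and $(n,m(D))$ is $(5,16)$ or $(7,22)$.

Assume that $n=5$. No two loose pairs are disjoint, as $\dic(D)=4$, and no vertex lies in all of them, as $D$ has no $\bid{K_4}$. So the loose pairs are the three pairs of a triple. This triple is not acyclic, so $m(D)\geq14+3$, a contradiction.

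Assume that $n=7$. Each vertex $t$ of the bidirected triangle $T=V\setminus R$ has exactly one in-neighbour $t^-$ and one out-neighbour $t^+$ in $R$. Let $\{u,v\}$ be a loose pair in $R$. Give colour $1$ to $u,v$ and colours $2,3$ to the other vertices of $R$. Say that $t$ blocks colour $i$ if $D\ind R$ has a directed path of colour $i$, possibly of length $0$, from $t^+$ to $t^-$. Each $t$ blocks at most one colour. As the colouring does not extend to $T$, the three vertices of $T$ block the same colour. This colour is $1$, since $D$ has no $\bid{K_4}$.

So the set $\{t^+,t^-\mid t\in T\}$ lies in every loose pair of $R$. It is not a singleton, again because $D$ has no $\bid{K_4}$. Hence $\{u,v\}$ is the only loose pair of $R$, the vertices $u,v$ are non-adjacent, and $t^+=t^-\in\{u,v\}$ for all $t\in T$. Now any three vertices span a digon. So $\tau(D)=5$ and $\rho(D)=49-44-5=0$, a contradiction.
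\end{proofclaim}

\begin{claim}\label{cl:triangle}
A bidirected triangle has at most one vertex of degree $6$.
\end{claim}

\begin{proofclaim}
Suppose that $x,y,z$ form a bidirected triangle and $d(x)=d(y)=6$. Let $x^-,x^+,y^-,y^+$ be the in- and out-neighbours of $x$ and $y$ outside the triangle. By Claim~\ref{cl:nine} they are not all equal, so let $u\neq v$ be two of them. Let $D'$ be $D-\{x,y\}$ with the digon $[u,v]$ added.

If $D'$ has a $4$-dicritical subdigraph $H$, then the potential of the set $V(H)$ in $D$ is at most $\rho(H)+5$. Claim~\ref{cl:gap} then gives $H=\bid{K_4}$, contradicting Claim~\ref{cl:nine}. So $D'$ has a $3$-dicolouring, say with $z$ coloured $3$.

Colouring $(x,y)$ with $(1,2)$ can fail only if $x^-,x^+$ both have colour $1$ or $y^-,y^+$ both have colour $2$. The same holds with $1$ and $2$ exchanged. Both attempts fail, so $x^-,x^+,y^-,y^+$ have the same colour. But $u$ and $v$ do not.
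\end{proofclaim}

Claims~\ref{cl:gap} and~\ref{cl:triangle} give, for $4\leq|R|<n$,
\begin{equation}\label{eq:gap}
\rho(R)\geq7,\quad\text{unless $\rho(R)=6$ and $|R|=n-1$.}
\end{equation}
For $v\in V$, let $a(v)$ be the number of $3$-dicolourings of $D-v$.

\begin{claim}\label{cl:count}
Suppose that $d^-(y)=3$, $d^+(y)\leq4$, and $y$ has a simple in-neighbour. Then $y$ is in no digon, and $a(y)<a(x)$ for every in-neighbour $x$ of $y$.
\end{claim}

\begin{proofclaim}
For a simple in-neighbour $z$ of $y$, let $D_z$ be obtained from $D-y$ by adding the arc $zt$ for each simple out-neighbour $t$ of $y$. We use the following observation.
\begin{itemize}
\item[$(\ast)$] If an induced subdigraph of $D_z$ containing $z$ is dicoloured, and no other in-neighbour of $y$ has the colour of $z$, then giving this colour to $y$ creates no monochromatic directed cycle in $D$.
\end{itemize}
Indeed, such a cycle would use arcs $zy$ and $yt$ with $t$ simple, and the shortcut $zt$ would give one in $D_z$. In every $3$-dicolouring of $D-y$, the in-neighbours of $y$ have distinct colours. So $(\ast)$ shows that $D_z$ is not $3$-dicolourable.

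Call $z$ {\bf good} if $D_z$ contains no $\bid{K_4}$. Let $z$ be good, and let $H$ be any $4$-dicritical subdigraph of $D_z$. Then $z\in V(H)$ and $\rho(H)\leq0$. Set $R=V(H)\cup\{y\}$. Let $e$ be the number of arcs between $y$ and $V(H)$, not counting $zy$ or the arcs from $y$ to its simple out-neighbours. Each added arc $zt$ of $H$ is compensated by $yt$, so $m(R)\geq m(H)+1+e$. Also $\tau(R)\geq\tau(H-z)\geq\tau(H)-1$. Therefore
\[\rho(R)\leq\rho(H)+6-2e\leq6-2e.\]
By~\eqref{eq:gap}, $R$ misses at most one vertex. So it contains a second in-neighbour of $y$, whence $e\geq1$, and~\eqref{eq:gap} now gives $R=V$. Thus $e-2$ is the number of digons at $y$, and $\rho(D)\geq1$ shows that this number is $0$. We have proved that if $z$ is good, then $y$ is in no digon and $D_z-x$ is $3$-dicolourable for every vertex $x$ of $D_z$.

Suppose that $z$ is not good. By Claim~\ref{cl:nine}, a $\bid{K_4}$ in $D_z$ uses three added arcs. So $y$ has three simple out-neighbours forming a bidirected triangle $T_z$, each of which has an arc to $z$. As $d^+(y)\leq4$, the vertex $y$ is in at most one digon, and has another simple in-neighbour.

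We show that every other simple in-neighbour $z'$ is good. Otherwise $T_{z'}=T_z$, by Claim~\ref{cl:nine} and $d^+(y)\leq4$. The set $R=T_z\cup\{y,z,z'\}$ then spans at least $6+3+6+2=17$ arcs, so $\rho(R)\leq42-34-2=6$. It misses the third in-neighbour of $y$. By~\eqref{eq:gap} it misses no other vertex and spans no other arc. Hence $d^+(z)\leq2$, a contradiction.

Consequently a good in-neighbour exists, $y$ is in no digon, and at least two of its three in-neighbours are good. Given $x$, write $N^-(y)=\{x,z,z'\}$ with $z$ good. Take a $3$-dicolouring of $D_z-x$. If $z$ and $z'$ have the same colour, give $y$ another one. Otherwise give $y$ the colour of $z$, using $(\ast)$. This produces a $3$-dicolouring of $D-x$ in which the colours of $y,z,z'$ are not all distinct.

On the other hand, $x,z,z'$ have distinct colours in every $3$-dicolouring of $D-y$. Transferring the colour of $x$ to $y$ maps these dicolourings injectively to $3$-dicolourings of $D-x$ in which $y,z,z'$ have distinct colours. Hence $a(y)<a(x)$.
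\end{proofclaim}

If $y$ has no simple in-neighbour, then it has no simple out-neighbour $t$ either, since a $3$-dicolouring of $D$ minus the arc $yt$ would be one of $D$. By Claim~\ref{cl:count} and its dual, $V$ is thus partitioned into three sets:
\begin{itemize}[nosep]
\item the set $L$ of vertices of degree $6$ lying in three digons;
\item the set $S$ of vertices of degree $6$ or $7$ lying in no digon;
\item the set $B$ of vertices of degree at least $8$.
\end{itemize}
There is no arc between $L$ and $S$. Let $S^-$ and $S^+$ be the sets of vertices of $S$ with in-degree $3$ and with out-degree $3$, respectively.

\begin{claim}\label{cl:acyclic}
The sets $S^-$ and $S^+$ are acyclic, and no arc has its tail in $S^+$ and its head in $S^-$.
\end{claim}

\begin{proofclaim}
By Claim~\ref{cl:count} and its dual, $a$ strictly decreases along every arc with head in $S^-$, and strictly increases along every arc with tail in $S^+$.
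\end{proofclaim}

\begin{claim}\label{cl:stars}
Each component of $D\ind L$ is a single vertex or a bidirected star.
\end{claim}

\begin{proofclaim}
By Claim~\ref{cl:triangle}, it suffices to exclude a bidirected path $u,x,y,w$ in $L$. Let $v$ be the third neighbour of $x$. By Claim~\ref{cl:triangle}, $v\neq w$ and $v$ is not adjacent to $u$. Let $D'$ be obtained from $D-\{x,y\}$ by identifying $u$ and $v$ into a vertex $s$. A $3$-dicolouring of $D'$ would give one of $D-\{x,y\}$ with $u,v$ coloured alike, and this would extend to $y$ and then to $x$. So $D'$ has a $4$-dicritical subdigraph $H$. It contains $s$, but not $w$, whose in-degree in $D'$ is at most $2$.

Let $R=V(H-s)\cup\{u,v,x\}$. Then $|R|=n(H)+2$ and $m(R)\geq m(H)+4$. The digon $[u,x]$ gives $\tau(R)\geq\tau(H-s)+1\geq\tau(H)$. So $\rho(R)\leq\rho(H)+6$. As $R$ misses $y$ and $w$, \eqref{eq:gap} yields $H=\bid{K_4}$. A vertex of the triangle $H-s$ forms a digon with $u$ if it is adjacent to $u$, and with $v$ otherwise. Hence $u$ or $v$ forms digons with two vertices of this triangle, contradicting Claim~\ref{cl:nine}.
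\end{proofclaim}

Let $\sigma$ be the number of components of $D\ind L$ with at least two vertices, and let $E=\sum_{v\in B}(d(v)-8)$.

\begin{claim}\label{cl:tau}
$\tau(D)\geq\frac32\sigma-\frac18E$.
\end{claim}

\begin{proofclaim}
Let $C$ be a smallest set meeting all digons. It meets each of the $\sigma$ stars. Suppose that it meets $\sigma_1$ of them in exactly one vertex. Each of these has a leaf outside $C$, and this leaf forms digons with two vertices of $B\cap C$. Hence $2\sigma_1\leq\sum_{v\in B\cap C}\frac12d(v)\leq4|B\cap C|+\frac12E$, and
\[|C|\geq\sigma_1+2(\sigma-\sigma_1)+\tfrac12\sigma_1-\tfrac18E\geq\tfrac32\sigma-\tfrac18E.\]
\end{proofclaim}

Choose a centre in each of the $\sigma$ stars, and let $I$ be the set of the other vertices of $L$. The sets $Y^-=S^-\cup I$ and $Y^+=S^+\cup I$ are acyclic. If $n_i$ denotes the number of vertices of degree $i$, then $|Y^-|+|Y^+|=2(n_6-\sigma)+n_7$. Lemma~\ref{lem:expansion} and its dual give
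\[4(n_6-\sigma)+2n_7\leq\sum_{x\in N^-(Y^-)}\bigl(d^+(x)-2\bigr)+\sum_{x\in N^+(Y^+)}\bigl(d^-(x)-2\bigr).\]
Vertices of $I$ appear in neither sum. By Claim~\ref{cl:acyclic}, vertices of $S^+$ do not appear in the first and vertices of $S^-$ do not appear in the second. So a vertex of degree $6$ contributes nothing, unless it is a centre, in which case it contributes at most $2$. A vertex of degree $7$ contributes at most $2$, and a vertex $v\in B$ at most $d(v)-4$. The right-hand side is therefore at most $2\sigma+2n_7+4|B|+E$, and so $n_6-|B|\leq\frac32\sigma+\frac14E$. With Claim~\ref{cl:tau}, we get
\[\rho(D)=\sum_{v\in V}\bigl(7-d(v)\bigr)-\tau(D)=n_6-|B|-E-\tau(D)\leq-\tfrac58E\leq0.\]
This contradiction completes the proof of Theorem~\ref{thm:potential}.\qed

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

Let $q$ be a positive integer and $c>0$. The pair $(q,c)$ is {\bf admissible} if the following holds for every oriented graph $D$ and every $R\subseteq V(D)$: if
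\begin{equation}\label{eq:sparse}
m(R\cup T)-m(R)<c|T|\quad\text{for all non-empty }T\subseteq V(D)\setminus R,
\end{equation}
then every $q$-dicolouring of $D\ind R$ extends to a $q$-dicolouring of $D$.

\begin{lemma}\label{lem:critical}
If $(q,c)$ is admissible, then every $(q+1)$-dicritical oriented graph $D$ satisfies $m(D)\geq c\,n(D)$.
\end{lemma}

\begin{proof}
Let $R$ be a largest set among those maximising $m(R)-c|R|$. It satisfies~\eqref{eq:sparse}. If $m(D)<c\,n(D)$, then comparison with the empty set shows that $R\neq V(D)$. So $D\ind R$ has a $q$-dicolouring, which extends to $D$, a contradiction.
\end{proof}

Let $\pi(D)$ be the maximum number of vertex-disjoint digons in $D$. We need the following part of the main result of~\cite{ABHR}.

\begin{theorem}[Aboulker, Bellitto, Havet and Rambaud~\cite{ABHR}]\label{thm:ABHR}
If $W$ is a $3$-dicritical digraph, then $7n(W)-3m(W)-2\pi(W)\leq1$. If $W$ is also oriented, then $7n(W)-3m(W)\leq-2$.
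\end{theorem}

\begin{lemma}\label{lem:base}
The pairs $(2,\frac73)$ and $(3,\frac72)$ are admissible.
\end{lemma}

\begin{proof}
Suppose that a $q$-dicolouring of $D\ind R$ does not extend, and take $W$, $j$ and $T$ from Lemma~\ref{lem:ident}. Put $e=m(R\cup T)-m(R)$. Since $D$ is oriented, $\pi(W)\leq\tau(W)\leq j$. If $q=2$, then
\[7|T|-3e\leq\bigl(7n(W)-3m(W)-2\pi(W)\bigr)-j(8-3j).\]
If $q=3$, then $7|T|-2e\leq\rho(W)-2j(4-j)$. We have $0\leq j\leq q$, and $W$ is oriented when $j=0$. By Theorems~\ref{thm:ABHR} and~\ref{thm:potential}, both right-hand sides are at most $0$. So $T$ violates~\eqref{eq:sparse}.
\end{proof}

Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{mad} recently answered a question of Hendrey, Norin and Wood: a graph of maximum average degree less than $a+b$ splits into two induced subgraphs of maximum average degree less than $a$ and less than $b$. The partition in the next proof is a precoloured version of theirs, which is the case $R=\emptyset$. We obtain it from the exchange argument of Lov\'asz~\cite{Lovasz}, with weights of the kind used by Zermelo~\cite{Zermelo} to rank tournaments.

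\begin{lemma}\label{lem:sum}
If $(q_1,c_1)$ and $(q_2,c_2)$ are admissible, then so is $(q_1+q_2,c_1+c_2)$.
\end{lemma}

\begin{proof}
Let $D$ and $R$ satisfy~\eqref{eq:sparse} with $c=c_1+c_2$, and let $\phi$ be a $(q_1+q_2)$-dicolouring of $D\ind R$. Set $S=V(D)\setminus R$, which we may assume is non-empty. For $u\in S$, let $b(u)$ be its number of neighbours in $R$. Choose $c'<c$ and $\eta>0$ such that $c'|T|-\sum_{u\in T}b(u)-m(T)\geq\eta$ for all non-empty $T\subseteq S$. For $\theta\in[0,\infty)^S$, define
\[F(\theta)=\sum_{u\in S}\bigl(c'-b(u)\bigr)\theta_u+\sum_{uv\in A(D\ind S)}\log\bigl(e^{-\theta_u}+e^{-\theta_v}\bigr).\]
Each logarithm is at least $-\min(\theta_u,\theta_v)$. With $T_t=\{u\mid\theta_u>t\}$, this gives
\[F(\theta)\geq\int_0^\infty\Bigl(c'|T_t|-\sum_{u\in T_t}b(u)-m(T_t)\Bigr)\,dt\geq\eta\max_u\theta_u.\]
So $F$ attains its minimum at some $\theta$, where all its partial derivatives are non-negative. Writing $p_u=e^{\theta_u}$, and $N(u)$ for the set of neighbours of $u$, this means that
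\begin{equation}\label{eq:load}
b(u)+\sum_{v\in N(u)\cap S}\frac{p_v}{p_u+p_v}\leq c'<c\quad\text{for all }u\in S.
\end{equation}

Split the colours into two palettes of sizes $q_1$ and $q_2$. Let $R_i$ be the set of vertices of $R$ coloured from palette $i$, and let $b_i(u)=|N(u)\cap R_i|$. Choose a partition $(S_1,S_2)$ of $S$ minimising
\[\sum_{i=1}^2\frac1{c_i}\Bigl(\sum_{u\in S_i}p_ub_i(u)+\sum_{uv\in A(D\ind{S_i})}\frac{p_up_v}{p_u+p_v}\Bigr).\]
Let $\lambda_i(u)=b_i(u)+\sum_{v\in N(u)\cap S_i}\frac{p_v}{p_u+p_v}$. Moving $u$ from $S_i$ to $S_j$ changes the above quantity by $p_u(\lambda_j(u)/c_j-\lambda_i(u)/c_i)$, which must be non-negative. By~\eqref{eq:load}, every $u\in S_i$ therefore satisfies
\[\frac{\lambda_i(u)}{c_i}\leq\frac{\lambda_1(u)+\lambda_2(u)}{c_1+c_2}<1.\]
Hence $m(R_i\cup T)-m(R_i)\leq\sum_{u\in T}\lambda_i(u)<c_i|T|$ for all non-empty $T\subseteq S_i$. So $\phi$ extends from $R_i$ to $D\ind{R_i\cup S_i}$ within palette $i$. The two extensions together dicolour $D$.
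\end{proof}

Every integer $q\geq2$ is a sum of $2$'s and $3$'s. By Lemmas~\ref{lem:base} and~\ref{lem:sum}, the pair $(q,\frac76q)$ is admissible, and Lemma~\ref{lem:critical} gives Theorem~\ref{thm:all}.\qed

\section{Proof of Theorems~\ref{thm:asym} and~\ref{thm:degree}}\label{sec:asym}

Theorem~\ref{thm:degree} follows from the next lemma by taking $s$ as large as possible.

\begin{lemma}\label{lem:list}
Let $s\geq4$ be an even integer and let $\Delta\geq s^{80s^2}$. Let $D$ be an oriented graph with all degrees at most $\Delta$, let $(V_1,V_2)$ be a partition of $V(D)$, and give each vertex $v$ a list $L(v)$ of at least $8\Delta/s$ colours. Then $D$ has a dicolouring from these lists with no monochromatic arc from $V_2$ to $V_1$.
\end{lemma}

The proof uses the inductive counting method of Rosenfeld~\cite{Rosenfeld}, in the spirit of its application to triangle-free graphs by Hurley and Pirot~\cite{HP}. The resampling of one colour at a time comes from Molloy's treatment of $K_r$-free graphs~\cite{Molloy}, which builds on Shearer~\cite{Shearer}. The new ingredient is a local certificate of acyclicity: each vertex receives a position in a weighted tree, and a position can be subdivided to accommodate several adjacent vertices.

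\begin{proof}
Set
\[h=\frac s2,\quad r=8s,\quad\theta=\frac1{s\Delta^{1/r}},\quad\gamma=\Delta^{1/4},\quad\ell=\Bigl\lceil\frac{8\Delta}s\Bigr\rceil,\quad\beta=\frac\ell{8\gamma}.\]
We may assume that all lists have size $\ell$.

A {\bf word} is a sequence $t_0t_1\cdots t_j$ with $0\leq j\leq r$, $t_0\in\{1,2\}$ and $t_1,\dots,t_j\in[s]$. Its {\bf level} is $j$ and its {\bf weight} is $\theta^j$. Write $t\prec t'$ if neither word is a prefix of the other and $t$ is lexicographically smaller. This relation is preserved when either word is extended.

A {\bf labelling} of $S\subseteq V(D)$ gives each $u\in S\cap V_i$ a colour in $L(u)$ and a word $t(u)$ starting with $i$, so that $t(u)\prec t(u')$ for every monochromatic arc $uu'$ of $D\ind S$. Its weight is the product of the weights of its words. Let $Z(S)$ be the total weight of the labellings of $S$, with $Z(\emptyset)=1$. The colours of a labelling of $V(D)$ form a dicolouring as required. So it suffices to prove, by induction on $|S|$, that
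\begin{equation}\label{eq:growth}
Z(S)\geq\beta\,Z(S\setminus\{v\})\quad\text{for all }v\in S.
\end{equation}

Let $S'=S\setminus\{v\}$, and let $N$ be the set of neighbours of $v$ in $S'$. Let $\Omega$ be the set of all labellings of the sets $S'\setminus A$ with $A\subseteq N$. By induction, $Z(S')>0$ and the total weight of $\Omega$ is at most
\begin{equation}\label{eq:omega}
\sum_{A\subseteq N}\beta^{-|A|}Z(S')\leq e^{\Delta/\beta}Z(S').
\end{equation}
Let $\mu$ be the distribution on $\Omega$ proportional to weight. To {\bf resample} a colour $c$ in $\omega\in\Omega$, erase the labels of the vertices of $N$ coloured $c$, and choose, proportionally to weight, an element of $\Omega$ that gives the same result under this erasure. Resampling preserves $\mu$. Let $X_c$ be the number of vertices of $N$ coloured $c$.

\begin{claim}\label{cl:local}
After resampling $c$ in any given $\omega$, we have $\Pr(X_c\leq h)\leq\frac14+\gamma\Pr(X_c=0)$.
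\end{claim}

\begin{proofclaim}
After the erasure, call a word $t$ {\bf available} to an unlabelled vertex $u\in N$ if giving $u$ the label $(c,t)$ yields an element of $\Omega$. Extensions of available words are available. An outcome of the resampling is a set $U\subseteq N$ with an available word for each of its vertices, such that $t(u)\prec t(u')$ for all arcs $uu'$ inside $U$. Its probability is proportional to the product of the weights of these words.

Let $z$ be the total weight of the outcomes, $z_h$ that of the outcomes with $|U|\leq h$, and $w$ that of the outcomes with $|U|=1$. The empty outcome has weight $1$, so we must prove that $z_h\leq\frac14z+\gamma$. Clearly $z_h\leq(1+w)^h$. Put $M=2^ss^r/\theta=2^ss^{r+1}\Delta^{1/r}$. If $w\leq4M^2+1$, then
\[z_h\leq(3M)^s\leq s^{10s^2}\Delta^{1/8}\leq\gamma.\]

Assume now that $w>4M^2+1$. Words of level $r$ contribute at most $\Delta(s\theta)^r=1$ to $w$, and there are at most $s^r$ other words. So some word $t$ of level $j<r$ is available to $p$ vertices, where $p\theta^j\geq(w-1)/s^r$. In particular $p\geq2^s$.

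Any $2^s$ vertices of an oriented graph contain an acyclic set of size $s$, because every tournament of that order contains a transitive one of order $s$. By double counting, our $p$ vertices contain at least $\binom ps/\binom{2^s}s\geq(p/2^s)^s$ acyclic sets of size $s$. Each of them yields an outcome: give its vertices the words $t1,\dots,ts$ along a topological order. Hence
\[z\geq\Bigl(\frac{p\,\theta^{j+1}}{2^s}\Bigr)^s\geq\Bigl(\frac{w-1}M\Bigr)^{2h}\geq\bigl(4(w-1)\bigr)^h\geq4(1+w)^h\geq4z_h.\]
\end{proofclaim}

Draw an element of $\Omega$ from $\mu$, and resample the $\ell$ colours of $L(v)$ one after the other. The final element has distribution $\mu$, and $X_c$ does not change after $c$ has been resampled. Let
\[\xi_c=\mathbf 1[X_c\leq h]-\gamma\,\mathbf 1[X_c=0]\in[1-\gamma,1].\]
By Claim~\ref{cl:local}, the expectation of $\xi_c$ given the previous steps is at most $\frac14$. The Azuma--Hoeffding inequality gives
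\[\Pr\Bigl(\sum_{c\in L(v)}\xi_c\geq\frac\ell2\Bigr)\leq\exp\Bigl(-\frac\ell{8\gamma^2}\Bigr).\]

Call an element of $\Omega$ {\bf bad} if fewer than $2\beta$ colours of $L(v)$ are absent from $N$. At most $\Delta/h\leq\ell/4$ colours have $X_c>h$. So a bad element satisfies $\sum_c\xi_c\geq\frac34\ell-2\beta\gamma=\frac\ell2$. By~\eqref{eq:omega}, the bad elements have total weight at most
\[\exp\Bigl(\frac\Delta\beta-\frac\ell{8\gamma^2}\Bigr)Z(S')\leq\exp\Bigl(s\gamma-\frac{\gamma^2}s\Bigr)Z(S')\leq\frac12Z(S'),\]
since $\gamma\geq2s^2$. Thus the labellings of $S'$ that are not bad have total weight at least $\frac12Z(S')$. Each extends to $v$ in at least $2\beta$ ways, using an absent colour and a word of level $0$. This proves~\eqref{eq:growth}.
\end{proof}

We pass from list colouring to dicritical digraphs in the manner of~\cite{KS00}.

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
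By the choice of $C$, we may assume that $q=k-1$ is large. Let $s$ be the largest even integer with $s^{80s^2}\leq q$, so that $s=\Theta(\sqrt{\log q/\log\log q})$. Set $\epsilon=\sqrt{32/s}<1$ and $\Delta=4q/\epsilon$. Then $\Delta\geq q$ and $8\Delta/s=\epsilon q$.

Let $D$ be a $k$-dicritical oriented graph of order $n$. We may assume that $m(D)<2qn$, so fewer than $\epsilon n$ vertices have degree above $\Delta$. Let $R$ initially be the set of these vertices. As long as some vertex outside $R$ has more than $(1-\epsilon)q$ in-neighbours and more than $(1-\epsilon)q$ out-neighbours in $R$, add it to $R$.

Suppose that the process stops with $R\neq V(D)$, and fix a $q$-dicolouring of $D\ind R$. Let $V_1$ be the set of vertices outside $R$ with at most $(1-\epsilon)q$ in-neighbours in $R$, and let $V_2$ be the set of the other vertices outside $R$. For $v\in V_1$, let $L(v)$ be the set of colours absent from its in-neighbours in $R$. For $v\in V_2$, use its out-neighbours instead. All lists have size at least $\epsilon q$, so Lemma~\ref{lem:list} applies to $D-R$. In the resulting colouring of $D$, no monochromatic arc goes backwards in the sequence $V_1,R,V_2$. It is therefore a $q$-dicolouring of $D$, a contradiction.

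Hence at least $(1-\epsilon)n$ vertices are added to $R$, each bringing at least $2(1-\epsilon)q$ new arcs. So $m(D)\geq2(1-\epsilon)^2qn$, and the theorem follows.
\end{proof}

\section{An upper bound on \texorpdfstring{$o_4(n)$}{o4(n)}}\label{sec:upper}

It is shown in~\cite{HPR} that $o_4(n)\leq\frac92n$ for infinitely many $n$. The same construction gives a smaller constant when it starts from a sparse $4$-critical graph instead of a complete graph.

\begin{proposition}
For infinitely many $n$, we have $o_4(n)\leq\frac{275}{63}n$.
\end{proposition}

\begin{proof}
Let $F$ be a $3$-dicritical oriented graph with $12$ vertices and $30$ arcs~\cite{ABHR}. By Theorem~\ref{thm:KY}, there are arbitrarily large $4$-critical graphs $G$ with $e\leq\frac53|V(G)|$ edges. Orient $G$ arbitrarily. For each arc $xy$, add a copy $F_{xy}$ of $F$, with all arcs from $y$ to $F_{xy}$ and all arcs from $F_{xy}$ to $x$. The resulting oriented graph $D$ has $n=|V(G)|+12e\geq\frac{63}5e$ vertices and $55e\leq\frac{275}{63}n$ arcs.

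In a $3$-dicolouring of $D$, some arc $xy$ of $G$ would be monochromatic. Its colour would appear in $F_{xy}$, giving a monochromatic directed triangle. So $\dic(D)\geq4$.

We check that $D-v$ is $3$-dicolourable for every vertex $v$. If $v\in V(G)$, properly $3$-colour $G-v$ and $3$-dicolour each copy of $F$. If $v\in V(F_{xy})$, properly $3$-colour $G$ minus the edge $xy$, so that $x$ and $y$ get the same colour. Then dicolour $F_{xy}-v$ with the other two colours, and $3$-dicolour the other copies. In both cases there is no monochromatic directed cycle. Hence any $4$-dicritical subdigraph of $D$ has $n$ vertices, and it has at most $55e$ arcs.
\end{proof}

Together with Theorem~\ref{thm:four}, this gives $\frac72\leq\liminf_{n\to\infty}o_4(n)/n\leq\frac{275}{63}$. The exact value remains open.

\end{document}
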